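\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Pb}{\mathscr{P}}
\newcommand{\Cbs}{C_{\mathrm{bs}}}
\newcommand{\Lbs}{\mathrm{Lip}_{\mathrm{bs}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\title[Cheeger energies via metric measure foliation]
{A direct proof of the convergence of Cheeger energies and the stability of
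Ricci bounds via metric measure foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23, 49J45}
\keywords{metric measure foliation, Cheeger energy, Mosco convergence,
curvature-dimension condition}

\begin{document}

\begin{abstract}
Kazukawa proved that, when the quotients of a sequence of foliated metric
measure spaces converge, lower Ricci bounds pass to the limit and the Cheeger
energies converge. We give a short proof that quotes no stability theorem and
uses neither measurable selection nor lifts of test plans. The volume growth
hypothesis turns out to be unnecessary, and on $\RCD(K,\infty)$ spaces the
convergence holds in the sense of Mosco for every exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The condition $\CD(K,\infty)$ of Lott--Villani \cite{LV} and Sturm \cite{St},
and its Riemannian version $\RCD(K,\infty)$ \cite{AGSrcd,AGMR}, behave well
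under limits. Gigli--Mondino--Savar\'e \cite{GMS} showed that both survive
pointed measured Gromov (pmG) convergence, and that the $2$-Cheeger energies
then Mosco converge. Ambrosio--Honda \cite{AH} obtained $\Gamma$-convergence
for the other exponents on $\RCD(K,\infty)$ spaces.

Spaces of growing dimension often have no pmG-limit, although suitable
quotients of them do. For instance, $S^n(\sqrt n)$ divided by its parallels
tends to the Gaussian line. Kazukawa \cite{Ka} extended the results above to
such sequences by means of the metric measure foliations of
Galaz-Garc\'ia--Kell--Mondino--Sosa \cite{GKMS}. Our purpose is to give a
simpler proof of his main theorem, in the following form.

\begin{thm}\label{main}
Let $K\in\R$, and let $q_n\to q$ in $(1,\infty)$. Suppose that the pointed
metric measure spaces $(X_n,d_n,m_n,\bar x_n)$ carry metric measure foliations
whose quotients $X_n^*$ pmG-converge to $(Y,d,m,\bar y)$.
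\begin{enumerate}
\item If all $X_n$ are $\CD(K,\infty)$ spaces, then so is $Y$.
\item In that case $\Ch_2^{X_n}$ Mosco converges to $\Ch_2^Y$.
\item If all $X_n$ are $\RCD(K,\infty)$ spaces, then so is $Y$.
\item In that case $\Ch_{q_n}^{X_n}$ Mosco converges, and hence
$\Gamma$-converges, to $\Ch_q^Y$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Ka}, where the quotients are also required to
satisfy a volume growth condition (VG) and (4) asserts only
$\Gamma$-convergence. For trivial foliations, Mosco convergence in (4) is
proved in \cite{AH} under a uniform isoperimetric assumption.
\end{rem}

A constant sequence in (1) and (3) gives the following.

\begin{cor}
The quotient of a $\CD(K,\infty)$ space by a metric measure foliation is a
$\CD(K,\infty)$ space. The same is true for $\RCD(K,\infty)$.
\end{cor}

The proof in \cite{Ka} has two layers. It first compares $X_n$ with $X_n^*$,
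using Lisini's superposition theorem, two measurable selections, and an
extension of the $\CD$ inequality to measures of infinite second moment. It
then appeals to the stability theorems of \cite{GMS} and \cite{AH}. We replace
both layers by four observations.

\begin{itemize}
\item Two leaf measures have a coupling that moves every point by exactly the
distance between the leaves. So averaging over leaves decreases slopes, and
therefore Cheeger energies (Proposition \ref{average}).
\item Kantorovich duality shows that lifting measures preserves $W_2$. We apply
the $\CD$ inequality only to bounded pieces of the lifts (Lemma \ref{geodesic}).
The error disappears in the limit $n\to\infty$, which has to be taken anyway.
\item The $2$-Cheeger energy is the second order term of the Fisher information
at a locally constant density. The perturbation is linear, so there is no need
to upgrade weak convergence to strong convergence as in \cite{GMS}
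(Subsection \ref{sec:two}).
\item The Harnack inequality controls the Lipschitz constants of a heat flow on
balls of a fixed radius, with an almost sharp constant. Such bounds pass
directly to weak limits. No convergence theory for heat flows or gradients is
needed (Subsection \ref{sec:q}).
\end{itemize}

Apart from standard measure theory and calculus rules, we quote only Theorems
\ref{density}, \ref{slope} and \ref{heat}. Each concerns a single space without
a foliation. Except for the Harnack inequality, they already underlie the
earlier proof through \cite{GMS,AH}.

Several of the ideas are borrowed. Lifting measures and projecting geodesics is
the method of \cite{GKMS,Ka}. Proposition \ref{average} is due to Kazukawa. Our
proof returns to the Lipschitz approximation used in \cite{GKMS} under extra
hypotheses, and follows the easy half of Kuwada's duality \cite{Ku}. Subsection
\ref{sec:cd} adapts the volume estimate and the compactness argument of
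\cite{St,LV,GMS}. The recovery sequences are the usual ones \cite{AH,G23}, and
Lemma \ref{fisher} follows \cite{G10,GMS}. Linearization of the Fisher
information is familiar from functional inequalities, see \cite{OV}. Smoothing
by the heat flow is used to change the exponent in \cite{GH,AH}, and is
combined with the Harnack inequality to obtain Lipschitz estimates on a fixed
space in \cite{ABT}.

Among later works, Nobili--Renzi--Vitillaro \cite{NRV} prove Mosco convergence
along pmG-convergent sequences through polygonal approximation of test plans.
Their method reaches non-Riemannian spaces with $q\ne2$ under non-branching
hypotheses, a case we do not treat. Convergence in concentration is studied in
\cite{GV}, and the upper bound for Cheeger energies under convergence of
pyramids in \cite{GSV}.

\section{Preliminaries}

\subsection{Metric measure spaces and optimal transport}

An \emph{m.m.~space} $(X,d,m)$ is a complete separable metric space with a
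Borel measure of full support that is finite on bounded sets. Open balls are
written $B_r(x)$. The classes $\Cbs(X)$ and $\Lbs(X)$ consist of the bounded
continuous functions and the Lipschitz functions with bounded support. Weak
convergence of measures is tested against $\Cbs(X)$. We write $W_2$ for the
quadratic Wasserstein distance and $\Pb_2(X)$ for the probability measures with
finite second moment. We use the following facts.

\begin{enumerate}
\item[(T1)] For any probability measures $\nu_0,\nu_1$ there is an optimal
plan, and $W_2(\nu_0,\nu_1)^2$ is the supremum of
$\int\varphi\,d\nu_0+\int\psi\,d\nu_1$ over bounded continuous functions with
$\varphi(x)+\psi(x')\le d(x,x')^2$.
\item[(T2)] If $\pi$ is an optimal plan of finite cost, every probability
measure $\pi'\le C\pi$ is optimal between its own marginals.
\item[(T3)] Convergence in $(\Pb_2(X),W_2)$ is equivalent to weak convergence
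with uniformly integrable second moments.
\item[(T4)] If $(\nu_t)_{t\in[0,1]}$ is a $W_2$-geodesic, then for each $t$
there are random points $z_0,z_t,z_1$ with laws $\nu_0,\nu_t,\nu_1$ such that
$d(z_0,z_t)=t\,d(z_0,z_1)$ almost surely.
\end{enumerate}
For (T1)--(T3) see \cite[Theorems 4.1, 5.10, 4.6, 6.9]{V}. For (T4), glue two
optimal plans and use the equality case of Minkowski's inequality.

\subsection{Sobolev spaces}

Let $\Lip(f;A)$ be the Lipschitz constant of $f$ on $A$, and set
\[
\lip f(x):=\limsup_{x'\to x}\frac{|f(x')-f(x)|}{d(x,x')},\qquad
\lip_a f(x):=\lim_{r\downarrow0}\Lip(f;B_r(x)),
\]
both being zero at isolated points. Then $\lip f\le\lip_af$, and $\lip_af$ is
upper semicontinuous.

Let $q\in(1,\infty)$ and $q'=q/(q-1)$. For $f\in L^q(m)$ the \emph{Cheeger
energy} is $\Ch_q(f):=\frac1q\int|Df|^q\,dm$, where $|Df|$ is the minimal
$q$-weak upper gradient defined by test plans. It is $+\infty$ if
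$f\notin W^{1,q}$. This functional is convex and lower semicontinuous, hence
weakly lower semicontinuous. The gradient is local, obeys the chain and Leibniz
rules, and satisfies $|Df|\le\lip f$ for locally Lipschitz $f$; see
\cite{AGS13,AGS14}.

\begin{thm}[Density in energy; \cite{AGS13}, see also \cite{ACD}]\label{density}
For every $f\in L^q(m)$ there are $\varphi_k\in\Lbs(X)$ such that
$\varphi_k\to f$ in $L^q(m)$ and
$\frac1q\int(\lip_a\varphi_k)^q\,dm\to\Ch_q(f)$.
\end{thm}

This theorem does not require full support, and test plans only charge curves
in $\supp m$. So if $X$ lies in a larger complete separable space $Z$, we may
take $\varphi_k\in\Lbs(Z)$ and compute $\lip_a\varphi_k$ in $Z$.

\subsection{Curvature-dimension conditions}

For a probability measure $\nu$, put $\Ent_m(\nu):=\int\rho\log\rho\,dm$ if
$\nu=\rho m$ with $(\rho\log\rho)^+$ integrable, and $\Ent_m(\nu):=+\infty$
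otherwise. Let $D(\Ent_m):=\{\nu\in\Pb_2(X):\Ent_m(\nu)<+\infty\}$. We recall a
standard fact (see \cite[Section 9.4]{AGSbook} and \cite[Section 4.1]{GMS}).

\begin{enumerate}
\item[(E)] Let $\tilde m_n\to\tilde m$ be weakly convergent probability
measures. If $\Ent_{\tilde m_n}(\nu_n)$ is bounded, then $\{\nu_n\}$ is tight.
If $\nu_n\to\nu$ weakly, then
$\Ent_{\tilde m}(\nu)\le\liminf_n\Ent_{\tilde m_n}(\nu_n)$.
\end{enumerate}

\begin{dfn}
Write
\[
\Phi^m_t(\nu_0,\nu_1):=(1-t)\Ent_m(\nu_0)+t\,\Ent_m(\nu_1)
-\frac K2t(1-t)W_2(\nu_0,\nu_1)^2 .
\]
We call $X$ a $\CD(K,\infty)$ \emph{space} if any $\nu_0,\nu_1\in D(\Ent_m)$
are joined by a geodesic in $\Pb_2(X)$ with
$\Ent_m(\nu_t)\le\Phi^m_t(\nu_0,\nu_1)$ for all $t\in[0,1]$. It is an
$\RCD(K,\infty)$ \emph{space} if moreover $\Ch_2$ satisfies the parallelogram
law.
\end{dfn}

On such spaces the Fisher information $8\Ch_2(\sqrt\rho)$ is the squared
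descending slope of the entropy. With the formula for the slope of a $K$-convex
functional \cite[Theorem 2.4.9]{AGSbook}, this reads as follows.

\begin{thm}[{\cite[Theorems 7.6 and 9.3]{AGS14}}]\label{slope}
Let $X$ be a $\CD(K,\infty)$ space, $\nu=\rho m\in D(\Ent_m)$ and
$A\in[0,\infty)$. Then $8\Ch_2(\sqrt\rho)\le A^2$ if and only if
\begin{equation}\label{hwi}
\Ent_m(\nu)\le\Ent_m(\nu')+A\,W_2(\nu,\nu')-\frac K2W_2(\nu,\nu')^2
\quad\text{for all }\nu'\in D(\Ent_m).
\end{equation}
\end{thm}

An $\RCD(K,\infty)$ space is a length space \cite{St}. Its heat semigroup $H_t$
is the symmetric Markov semigroup of the Dirichlet form $2\Ch_2$, whose carr\'e
du champ is $|Df|^2$. It contracts every $L^s(m)$, $1\le s\le\infty$. For $t>0$
and bounded $h$, the function $H_th$ has a Lipschitz representative, which we
always use \cite{AGSrcd,AGMR}.

\begin{thm}\label{heat}
Let $X$ be an $\RCD(K,\infty)$ space, $t>0$ and $q>1$. Put
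$c_t:=K/(2(e^{2Kt}-1))$, or $c_t:=1/(4t)$ if $K=0$. For $g\in\Lbs(X)$, bounded
Borel $h\ge0$ and all $x,x'\in X$,
\begin{align}
\lip(H_tg)(x)&\le e^{-Kt}H_t(\lip g)(x),\label{BE}\\
H_th(x')&\le\exp\Big(\frac{c_t\,d(x,x')^2}{q-1}\Big)\big(H_t(h^q)(x)\big)^{1/q}.
\label{harnack}
\end{align}
\end{thm}

The first inequality is Savar\'e's gradient estimate \cite{Sa}, in the form
recorded in \cite[Section 2.2]{GH}. The second is Wang's Harnack inequality
\cite{W}, proved in this setting by Li \cite[Theorem 3.1]{Li}.

\section{Metric measure foliation}

\subsection{Averaging over the leaves}

A \emph{metric foliation} of an m.m.~space $X$ is a partition into closed sets,
the leaves, such that $d(x,F')=d(F,F')$ for all leaves $F,F'$ and all $x\in F$.
The leaves form a complete separable metric space $X^*$ with
$d^*(F,F'):=d(F,F')$, and the projection $p:X\to X^*$ is $1$-Lipschitz. Put
$m^*:=p_*m$.

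\begin{dfn}[\cite{GKMS,Ka}]
A metric foliation is a \emph{metric measure foliation} if $m^*$ is finite on
bounded sets and the disintegration $m=\int\mu_y\,dm^*(y)$ along $p$ satisfies
\begin{equation}\label{mmf}
W_2(\mu_y,\mu_{y'})=d^*(y,y')
\end{equation}
for all $y,y'$ in a Borel set $\Omega$ of full $m^*$-measure.
\end{dfn}

We may assume that $\mu_y$ is a probability measure on $p^{-1}(y)$ for every
$y\in\Omega$. The set $\Omega$ is dense, because $m^*$ has full support. Define
$Pf(y):=\int f\,d\mu_y$. For $f\in L^q(m)$ and $\varphi\in\Cbs(X^*)$ we have
\begin{equation}\label{P}
\|Pf\|_q\le\|f\|_q,\qquad
\int\varphi\,Pf\,dm^*=\int(\varphi\circ p)f\,dm .
\end{equation}

\begin{prop}\label{average}
For $q\in(1,\infty)$ and $f\in L^q(m)$ we have $\Ch_q^{X^*}(Pf)\le\Ch_q^X(f)$.
\end{prop}

\begin{proof}
Suppose first that $f\in\Lbs(X)$. Let $y,y'\in\Omega$, and let $\pi$ be an
optimal plan from $\mu_y$ to $\mu_{y'}$. We have $d(x,x')\ge d^*(y,y')$ for
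$\pi$-a.e.~$(x,x')$, and \eqref{mmf} forces equality. Hence, for $r>d^*(y,y')$,
\[
|Pf(y)-Pf(y')|\le\int|f(x)-f(x')|\,d\pi
\le d^*(y,y')\int\Lip(f;B_r(x))\,d\mu_y(x).
\]
So $Pf|_\Omega$ extends to a Lipschitz function on $X^*$, for which the bound
holds for all $y'\in B_r(y)$. Letting $y'\to y$ and then $r\to0$ gives
$\lip(Pf)\le P(\lip_af)$ on $\Omega$. By \eqref{P},
$\Ch_q^{X^*}(Pf)\le\frac1q\int(\lip_af)^q\,dm$. For general $f$, apply this to
the functions of Theorem \ref{density} and use the lower semicontinuity of
$\Ch_q^{X^*}$.
\end{proof}

\subsection{Geodesics in the quotient space}

Call a probability measure on $X^*$ \emph{elementary} if it has bounded support
and a bounded density with respect to $m^*$.

\begin{lem}\label{geodesic}
Let $X$ be a $\CD(K,\infty)$ space with a metric measure foliation, let
$\nu_0,\nu_1$ be elementary, and let $\eps>0$. There is a geodesic
$(\lambda_t)$ in $\Pb_2(X^*)$ such that $\supp\lambda_i\subset\supp\nu_i$ and
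$W_2(\lambda_i,\nu_i)\le\eps$ for $i=0,1$, and
\[
\Ent_{m^*}(\lambda_t)\le\Phi_t^{m^*}(\nu_0,\nu_1)+\eps
\quad\text{for all }t\in[0,1].
\]
\end{lem}

\begin{proof}
Write $\nu_i=\rho_im^*$ and put $\sigma_i:=(\rho_i\circ p)m$, so that
$p_*\sigma_i=\nu_i$ and $\Ent_m(\sigma_i)=\Ent_{m^*}(\nu_i)$. If $\varphi,\psi$
are as in (T1), then \eqref{mmf} gives $P\varphi(y)+P\psi(y')\le d^*(y,y')^2$
on $\Omega\times\Omega$. Therefore
\[
\int\varphi\,d\sigma_0+\int\psi\,d\sigma_1
=\int P\varphi\,d\nu_0+\int P\psi\,d\nu_1\le W_2(\nu_0,\nu_1)^2,
\]
and $W_2(\sigma_0,\sigma_1)\le W_2(\nu_0,\nu_1)$. Let $\pi$ be an optimal plan
from $\sigma_0$ to $\sigma_1$. Since $p$ is $1$-Lipschitz, it follows that
$(p\times p)_*\pi$ is optimal and that $d^*(p(x),p(x'))=d(x,x')$ $\pi$-a.e.

Fix $\bar x\in X$. For large $R$, let $\sigma_0^R,\sigma_1^R$ be the marginals
of the normalized restriction of $\pi$ to $B_R(\bar x)\times B_R(\bar x)$. By
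(T2), applied on both $X$ and $X^*$,
\begin{equation}\label{same}
W_2(p_*\sigma_0^R,p_*\sigma_1^R)=W_2(\sigma_0^R,\sigma_1^R)
\longrightarrow W_2(\nu_0,\nu_1)\quad\text{as }R\to\infty.
\end{equation}
The densities of $\sigma_i^R$ are uniformly bounded, converge to
$\rho_i\circ p$ in $L^1(m)$, and vanish outside the set $p^{-1}(\supp\nu_i)$ of
finite measure. Hence $\Ent_m(\sigma_i^R)\to\Ent_{m^*}(\nu_i)$ and
$W_2(p_*\sigma_i^R,\nu_i)\to0$.

Join $\sigma_0^R$ to $\sigma_1^R$ by a geodesic $(\sigma_t^R)$ given by
$\CD(K,\infty)$. Its measures have bounded support by (T4). The map $p_*$ does
not increase $W_2$, so $\lambda_t:=p_*\sigma_t^R$ is a geodesic by the equality
in \eqref{same}. Since $p_*(\rho m)=(P\rho)m^*$, Jensen's inequality gives
$\Ent_{m^*}(\lambda_t)\le\Ent_m(\sigma_t^R)\le\Phi^m_t(\sigma_0^R,\sigma_1^R)$.
It remains to take $R$ large.
\end{proof}

\section{Convergence under the metric measure foliation}

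We work in the setting of Theorem \ref{main}. By the definition of
pmG-convergence, we may regard $X_n^*$ and $Y$ as closed subsets of a complete
separable metric space $(Z,d)$ in which $m_n^*\to m$ weakly. Let $p_n$ be the
projections, $P_n$ the averaging operators, and
$D_R:=\{z\in Z:d(z,\bar y)\le R\}$. Everything below applies to subsequences as
well.

\subsection{Stability of the curvature-dimension condition}\label{sec:cd}

\begin{lem}\label{entropy}
Suppose that all $X_n$ are $\CD(K,\infty)$ spaces.
\begin{enumerate}
\item A sequence $\nu_n\in\Pb_2(Z)$ with bounded second moments and
$\sup_n\Ent_{m_n^*}(\nu_n)<\infty$ is tight.
\item If $\nu_n\to\nu$ in $\Pb_2(Z)$, then
$\Ent_m(\nu)\le\liminf_n\Ent_{m_n^*}(\nu_n)$.
\item For $\nu\in D(\Ent_m)$ there are elementary measures $\nu_n$ on $X_n^*$
with $W_2(\nu_n,\nu)\to0$ and $\Ent_{m_n^*}(\nu_n)\to\Ent_m(\nu)\in\R$.
\end{enumerate}
\end{lem}

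\begin{proof}
After discarding finitely many $n$, the numbers $m_n^*(D_1)$ and $m_n^*(D_2)$
are bounded away from $0$ and $\infty$. Let $R\ge1$ and $t=1/(R+1)$. Apply
Lemma \ref{geodesic} with $\eps=1$ to the normalized restrictions of $m_n^*$ to
$D_1$ and $D_R$. By (T4), $\lambda_t$ is concentrated on $D_2$, so Jensen's
inequality gives
\[
-\log m_n^*(D_2)\le\Ent_{m_n^*}(\lambda_t)
\le-(1-t)\log m_n^*(D_1)-t\log m_n^*(D_R)+\tfrac{|K|}2(R+1)+1 .
\]
Thus $m_n^*(D_R)\le e^{CR^2}$, with $C>0$ independent of $n$ and $R$.

Put $V:=(C+1)d(\cdot,\bar y)^2$. The measures $e^{-V}m_n^*$ have uniformly
small mass outside large balls. So their total masses $a_n$ converge to that of
$e^{-V}m$, and $\tilde m_n:=a_n^{-1}e^{-V}m_n^*$ converges weakly to the
normalization of $e^{-V}m$. For $\nu\in\Pb_2(Z)$,
\[
\Ent_{m_n^*}(\nu)=\Ent_{\tilde m_n}(\nu)-\int V\,d\nu-\log a_n ,
\]
and likewise for $m$. Now (1) and (2) follow from (E), and $\Ent_m>-\infty$ on
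$\Pb_2(Z)$.

If $\nu=\varphi m$ with $0\le\varphi\in\Cbs(Z)$, the normalizations of
$\varphi m_n^*$ satisfy (3), because $\varphi\log\varphi\in\Cbs(Z)$. Such
measures approximate any $\nu\in D(\Ent_m)$ in $W_2$ and in entropy. Indeed,
truncate the density and its support, approximate the result a.e.\ by uniformly
bounded nonnegative continuous functions supported in a fixed ball, normalize,
and use dominated convergence. A diagonal argument gives (3).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (1)}]
Let $\nu_0,\nu_1\in D(\Ent_m)$. Lemma \ref{entropy} (3) and Lemma
\ref{geodesic} with $\eps=1/n$ give geodesics $(\lambda_t^n)$ in $\Pb_2(X_n^*)$
such that $W_2(\lambda_i^n,\nu_i)\to0$ for $i=0,1$ and
\[
\limsup_n\Ent_{m_n^*}(\lambda_t^n)\le\Phi_t^m(\nu_0,\nu_1).
\]
In (T4) we have $d(z_t,\bar y)\le2d(z_0,\bar y)+d(z_1,\bar y)$. So for each $t$
the measures $\lambda_t^n$ have uniformly integrable second moments. By Lemma
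\ref{entropy} (1) and (T3) they are relatively compact in $\Pb_2(Z)$. By the
Arzel\`a--Ascoli theorem, a subsequence of the geodesics converges to a
geodesic $(\nu_t)$ from $\nu_0$ to $\nu_1$. Lemma \ref{entropy} (2) gives
$\Ent_m(\nu_t)\le\Phi_t^m(\nu_0,\nu_1)$. In particular $\nu_t\ll m$, so the
geodesic lies in $\Pb_2(Y)$.
\end{proof}

\subsection{Variational convergence and recovery sequences}

No curvature bound is used in this subsection. The notions of convergence are
those of \cite{Ka}.

\begin{dfn}
Let $f_n\in L^{q_n}(m_n)$ and $f\in L^q(m)$. We say that $f_n\to f$
\emph{weakly} if $\sup_n\|f_n\|_{q_n}<\infty$ and
$\int(\varphi\circ p_n)f_n\,dm_n\to\int\varphi f\,dm$ for all
$\varphi\in\Cbs(Z)$. \emph{Strong} convergence means weak convergence together
with the following condition.
\begin{enumerate}
\item[(a)] For a fixed exponent $q_n=q$: $\|f_n\|_q\to\|f\|_q$.
\item[(b)] For varying exponents: for each $\eps>0$ one can write
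$f_n=\alpha_n+\beta_n$, where $\sup_n\|\beta_n\|_{q_n}<\eps$, the $\alpha_n$
are uniformly bounded, and $\operatorname{sign}(\alpha_n)|\alpha_n|^{1/2}$
converges strongly with exponent $2$.
\end{enumerate}
\end{dfn}

\begin{dfn}
We say that $\Ch_{q_n}^{X_n}$ \emph{Mosco converges} to $\Ch_q^Y$ if
\begin{enumerate}
\item[(M1)] $\Ch_q^Y(f)\le\liminf_n\Ch_{q_n}^{X_n}(f_n)$ whenever $f_n\to f$
weakly;
\item[(M2)] every $f\in L^q(m)$ is the strong limit of a sequence with
$\limsup_n\Ch_{q_n}^{X_n}(f_n)\le\Ch_q^Y(f)$.
\end{enumerate}
For \emph{$\Gamma$-convergence}, (M1) is required only of strongly convergent
sequences. In either case the energies in (M2) converge to $\Ch_q^Y(f)$.
\end{dfn}

Let $h\ge0$ be bounded and upper semicontinuous on $Z$ with bounded support,
and let $s_n\to s$ in $(1,\infty)$. Since $h^{s_n}\to h^s$ uniformly,
\begin{equation}\label{usc}
\limsup_n\int h^{s_n}\,dm_n^*\le\int h^s\,dm ,
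\end{equation}
and the integrals converge to $\int h^s\,dm$ if $h$ is continuous.

\begin{prop}\label{recovery}
Condition (M2) holds.
\end{prop}

\begin{proof}
Choose $\varphi_k\in\Lbs(Z)$ for $f$ by Theorem \ref{density}. We have
$\lip(\varphi_k\circ p_n)\le(\lip_a\varphi_k)\circ p_n$. So for fixed $j,k$,
\eqref{usc} gives
\[
\limsup_n\Ch_{q_n}^{X_n}(\varphi_k\circ p_n)\le\frac1q\int(\lip_a\varphi_k)^q\,dm,
\qquad
\lim_n\|(\varphi_k-\varphi_j)\circ p_n\|_{q_n}=\|\varphi_k-\varphi_j\|_q .
\]
If $k(n)\to\infty$ slowly enough, then $f_n:=\varphi_{k(n)}\circ p_n$ satisfies
the energy bound in (M2), and
$\|f_n-\varphi_j\circ p_n\|_{q_n}\to\|f-\varphi_j\|_q$ for every $j$.

For $\varphi\in\Cbs(Z)$, the functions $\varphi\circ p_n$ converge weakly to
$\varphi$, and their norms converge to its norm. Since $\|f-\varphi_j\|_q\to0$,
the same holds for $f_n$ and $f$. This gives (a). For (b), fix $j$ with
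$\|f-\varphi_j\|_q<\eps$. Take $\alpha_n:=\varphi_j\circ p_n$ for large $n$ and
$\alpha_n:=f_n$ for the remaining $n$, and note that
$\operatorname{sign}(\varphi_j)|\varphi_j|^{1/2}\in\Cbs(Z)$.
\end{proof}

For functions $g_n$ on the quotients $X_n^*$, write $g_n\wto f$ if
$\sup_n\|g_n\|_{q_n}<\infty$ and $g_nm_n^*\to fm$ weakly. If $f_n\to f$ weakly,
then $P_nf_n\wto f$ by \eqref{P}. By Proposition \ref{average}, (M1) therefore
follows from
\begin{equation}\label{goal}
g_n\wto f\quad\Longrightarrow\quad
\Ch_q^Y(f)\le\liminf_n\Ch_{q_n}^{X_n^*}(g_n).
\end{equation}
To prove \eqref{goal} we need only weak compactness.

\begin{lem}\label{compact}
If $g_n\in L^{q_n}(m_n^*)$ and $\limsup_n\|g_n\|_{q_n}\le L<\infty$, then
$g_n\wto g$ along a subsequence, for some $g\in L^q(m)$ with $\|g\|_q\le L$.
\end{lem}

\begin{proof}
On each ball the measures $m_n^*$ are bounded and tight. By H\"older's
inequality, so are $|g_n|m_n^*$. By Prokhorov's theorem, along a subsequence
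$\int\varphi g_n\,dm_n^*$ converges for every $\varphi\in\Cbs(Z)$. By
\eqref{usc} the limit is at most $L\|\varphi\|_{L^{q'}(m)}$ in absolute value,
so it is represented by such a $g$.
\end{proof}

\subsection{Convergence of the $2$-Cheeger energies}\label{sec:two}

Let all $X_n$ be $\CD(K,\infty)$ spaces, and let $q_n=q=2$. Theorem \ref{main}
(1), applied to the given sequence and to constant sequences, shows that $Y$
and all $X_n^*$ are $\CD(K,\infty)$ spaces.

\begin{lem}\label{fisher}
Let $\rho_n\ge0$ be uniformly bounded and vanish outside a fixed ball. If
$\rho_n\wto\rho$, then
$\Ch_2^Y(\sqrt\rho)\le\liminf_n\Ch_2^{X_n^*}(\sqrt{\rho_n})$.
\end{lem}

\begin{proof}
We may assume $\rho\ne0$. The total masses converge, so by homogeneity we may
assume that $\nu_n:=\rho_nm_n^*$ and $\nu:=\rho m$ are probability measures.
Then $W_2(\nu_n,\nu)\to0$. Suppose that $8\Ch_2^{X_n^*}(\sqrt{\rho_n})\le A^2$
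along a subsequence. Given $\nu'\in D(\Ent_m)$, take $\nu_n'\to\nu'$ as in
Lemma \ref{entropy} (3). By Theorem \ref{slope}, the inequality in \eqref{hwi}
holds for $\nu_n,\nu_n'$. By Lemma \ref{entropy} (2) it passes to $\nu,\nu'$.
Theorem \ref{slope} on $Y$ now gives $8\Ch_2^Y(\sqrt\rho)\le A^2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (2)}]
We prove \eqref{goal}. Passing to a subsequence, assume that
$\Ch_2^{X_n^*}(g_n)\to E<\infty$ and $\|g_n\|_2\le L$.

\emph{Step 1: a cut-off function.} Given $R,\delta>0$, we find
$\chi\in\Lbs(Z)$ with
\begin{equation}\label{chi}
\chi=1\text{ on }D_R,\qquad
\limsup_n\Ch_2^{X_n^*}(\chi)\le\Ch_2^Y(\chi)+\delta .
\end{equation}
Take $\eta,\zeta\in\Lbs(Z)$ with values in $[0,1]$ such that $\eta=1$ on $D_R$
and $\zeta=1$ on $\supp\eta$. Let $\varphi_k$ approximate $\zeta$ as in Theorem
\ref{density}, and put $\chi_k:=\eta+(1-\eta)\varphi_k$. Then $\chi_k\to\zeta$
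in $L^2(m)$ and
$\lip_a\chi_k\le\lip_a\varphi_k+\Lip(\eta;Z)|\varphi_k-\zeta|$. Hence
\[
\limsup_k\frac12\int(\lip_a\chi_k)^2\,dm\le\Ch_2^Y(\zeta)
\le\liminf_k\Ch_2^Y(\chi_k).
\]
By \eqref{usc}, $\chi:=\chi_k$ satisfies \eqref{chi} for large $k$.

\emph{Step 2: linearization.} Suppose that all $g_n$ are bounded by $M$ and
vanish outside $D_R$. Then the same is true of $f$. Let $0<\eps<1/M$. For any
such function $h$, on $X_n^*$ or on $Y$,
\[
\sqrt{\chi^2+\eps h}=|\chi|+\big(\sqrt{1+\eps h}-1\big).
\]
The first summand is constant on $D_R$ and the second vanishes off $D_R$. By
the chain rule and locality, the sum lies in $W^{1,2}$ exactly when $h$ does,
and then
\[
\Ch_2\big(\sqrt{\chi^2+\eps h}\big)
=\Ch_2(\chi)+\frac{\eps^2}8\int\frac{|Dh|^2}{1+\eps h}.
\]
Apply Lemma \ref{fisher} to $\chi^2+\eps g_n\wto\chi^2+\eps f$ and use
\eqref{chi}. We obtain
\[
\frac{\eps^2\,\Ch_2^Y(f)}{4(1+\eps M)}\le\delta+\frac{\eps^2E}{4(1-\eps M)}.
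\]
Letting $\delta\to0$ and then $\eps\to0$ gives $\Ch_2^Y(f)\le E$.

\emph{Step 3: truncation.} In general, let $\eta_k\in\Lbs(Z)$ be
$(1/k)$-Lipschitz, with values in $[0,1]$ and equal to $1$ on $D_k$. Put
$g_{n,k}:=\eta_k\max\{-k,\min\{g_n,k\}\}$, so that
$|Dg_{n,k}|\le|Dg_n|+|g_n|/k$. For fixed $k$, Lemma \ref{compact} and Step 2
give a subsequential limit $g_{n,k}\wto u_k$ with
\[
\|u_k\|_2\le L,\qquad\Ch_2^Y(u_k)\le(\sqrt E+L/k)^2 .
\]
On $D_k$ we have $|g_{n,k}-g_n|\le g_n^2/k$. Thus
$|\int\varphi(u_k-f)\,dm|\le L^2\sup|\varphi|/k$ for $\varphi\in\Cbs(Z)$
supported in $D_k$. So $u_k\to f$ weakly in $L^2(m)$, and $\Ch_2^Y(f)\le E$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (3)}]
For $f,g\in L^2(m)$, take sequences $f_n,g_n\in L^2(m_n)$ as in (M2). Then
$f_n\pm g_n\to f\pm g$ weakly. By (M1) and the parallelogram law on $X_n$,
\[
\Ch_2^Y(f+g)+\Ch_2^Y(f-g)\le2\Ch_2^Y(f)+2\Ch_2^Y(g).
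\]
Replacing $(f,g)$ by $(f+g,f-g)$ gives the reverse inequality. Together with
(1), this proves (3).
\end{proof}

\subsection{Convergence of the $q$-Cheeger energies}\label{sec:q}

The first lemma turns a bound on slopes into a bound at a fixed scale. The
second shows that bounds at a fixed scale pass to the limit.

\begin{lem}\label{smooth}
Let $(X,d,m)$ be an $\RCD(K,\infty)$ space, $g,\varphi\in\Lbs(X)$ and $t>0$.
Then
\begin{align}
\big\|\Lip(H_tg;B_t(\cdot))\big\|_q&\le\theta(t,q)\,\|\lip g\|_q,\label{scale}\\
\Big|\int\varphi\,(H_tg-g)\,dm\Big|
&\le te^{|K|t}\,\|\lip\varphi\|_{q'}\|\lip g\|_q,\label{close}
\end{align}
where $\theta(t,q):=\exp\big(-Kt+4t^2c_t/(q-1)\big)$ tends to $1$ as $t\to0$.
\end{lem}

\begin{proof}
Almost shortest curves between points of $B_t(x)$ stay in $B_{2t}(x)$. Hence
\eqref{BE} and \eqref{harnack} give
\[
\Lip(H_tg;B_t(x))\le e^{-Kt}\sup_{B_{2t}(x)}H_t(\lip g)
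\le\theta(t,q)\big(H_t((\lip g)^q)(x)\big)^{1/q}.
\]
Integrating the $q$-th power gives \eqref{scale}. The left side of
\eqref{close} is at most $\int_0^t\!\int\lip\varphi\,\lip(H_sg)\,dm\,ds$, by
the heat equation. Now use \eqref{BE}, H\"older's inequality and the
$L^q$-contractivity of $H_s$.
\end{proof}

\begin{lem}\label{closed}
Fix $r>0$. Let $u_n$ be Lipschitz functions on $X_n^*$, and put
$G_n(z):=\Lip(u_n;B_r(z)\cap X_n^*)$. If $u_n\wto u$ and $G_n\wto G$, then
$\Ch_q^Y(u)\le\frac1q\|G\|_q^q$.
\end{lem}

\begin{proof}
Consider the open set $U:=\{(y,y',z)\in Z^3:y,y'\in B_r(z)\}$. Let
$A_1\times A_2\times A_3\subset U$ be a product of bounded open sets, and put
$\ell:=\sup_{A_1\times A_2}d$. At the points of $(X_n^*)^3$ in this product,
\[
u_n(y)-u_n(y')\le\ell\,G_n(z).
\]
Multiply by $\varphi_1(y)\varphi_2(y')\varphi_3(z)$, where
$0\le\varphi_i\in\Cbs(Z)$ vanishes outside $A_i$, and integrate against
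$(m_n^*)^{\otimes3}$. Each term is a product of three convergent integrals.
Since the $\varphi_i$ are arbitrary, $u(y)-u(y')\le\ell\,G(z)$ holds
$m^{\otimes3}$-a.e.\ on $A_1\times A_2\times A_3$. Letting the $A_i$ run
through a countable base and using the symmetry in $y,y'$, we get
\begin{equation}\label{ae}
|u(y)-u(y')|\le G(z)\,d(y,y')\qquad m^{\otimes3}\text{-a.e.\ on }U.
\end{equation}

We now work in $Y$. By Fubini's theorem, for a.e.~$z$ there is a subset $S$ of
full measure in $B_r(z)$ such that, for each $y\in S$, the inequality in
\eqref{ae} holds for a.e.~$y'\in B_r(z)$. Two points of $S$ can be compared
through a point $y'$ arbitrarily close to one of them, because $m$ has full
support. So $u$ is $G(z)$-Lipschitz on $S$, and has a $G(z)$-Lipschitz
representative on $B_r(z)$. These balls cover $Y$, and continuous
representatives agree on overlaps. Thus $u$ has a locally Lipschitz
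representative with $\lip u\le G$ a.e., which proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main} (4)}]
By (3) for constant sequences, all $X_n^*$ are $\RCD(K,\infty)$ spaces. Let
$H_t^n$ be their heat semigroups. To prove \eqref{goal}, we may assume that
$\Ch_{q_n}^{X_n^*}(g_n)\to E<\infty$. By Theorem \ref{density}, after changing
$g_n$ by at most $1/n$ in $L^{q_n}(m_n^*)$, we may assume instead that
\[
g_n\in\Lbs(X_n^*),\qquad g_n\wto f,\qquad
\limsup_n\|\lip g_n\|_{q_n}\le A:=(qE)^{1/q}.
\]
Fix $t>0$. By Lemma \ref{compact} and \eqref{scale}, along a subsequence
\[
H_t^ng_n\wto u_t,\qquad\Lip(H_t^ng_n;B_t(\cdot))\wto G_t,
\]
where $\|u_t\|_q\le\sup_n\|g_n\|_{q_n}$ and $\|G_t\|_q\le\theta(t,q)A$. Lemma
\ref{closed} gives $\Ch_q^Y(u_t)\le\theta(t,q)^qE$. By \eqref{close} and
\eqref{usc}, every $\varphi\in\Lbs(Z)$ satisfies
\[
\Big|\int\varphi\,(u_t-f)\,dm\Big|\le te^{|K|t}A\,\|\lip_a\varphi\|_{L^{q'}(m)}.
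\]
Such $\varphi$ are dense in $L^{q'}(m)$, so $u_t\to f$ weakly in $L^q(m)$ as
$t\to0$. Therefore $\Ch_q^Y(f)\le\liminf_{t\to0}\Ch_q^Y(u_t)\le E$. This is
\eqref{goal}, and with Proposition \ref{recovery} it completes the proof of
Theorem \ref{main}.
\end{proof}

\end{document}
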